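\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ind}{\mathrel{\leftrightarrow}}

\title[A short proof of the connection inequality]
{A Short Proof of the Connection Inequality for the Random-Cluster Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider the random-cluster model with $q\geq1$ on a finite graph, a set $A$ of
vertices, and an increasing function $F$ of clusters. We show that if the mean of
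$F(C_a)$ is the same for all $a\in A$, then the variables $F(C_a)$ are conditional
expectations of one increasing function of the configuration. The Kozma--Nitzan
inequality, in the strong form obtained by Jiang, Lang and Sun, then follows from
the FKG inequality. The proof needs no ordering of $A$, no comparison weights and
no coupling.
\end{abstract}
\maketitle

\section{The cluster inequality}

Fix a finite graph $G=(V,E)$, in which loops and parallel edges are allowed,
together with numbers $p_e\in[0,1]$, $e\in E$, and $q\geq1$. In a configuration
$\omega\in\{0,1\}^E$, the edges with $\omega_e=1$ are \textbf{open} and the others
are \textbf{closed}. The \textbf{clusters} of $\omega$ are the vertex sets of the
components formed by the open edges, isolated vertices included. If
$\kappa(\omega)$ denotes their number, the free random-cluster measure is the
probability measure
\[
 \phi(\omega)\ \propto\ q^{\kappa(\omega)}
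 \prod_{e\in E}p_e^{\omega_e}(1-p_e)^{1-\omega_e}.
\]
Its expectation is denoted by $\E$. The cluster containing $x$ is
$C_x=C_x(\omega)$, and $x\ind A$ means $C_x\cap A\neq\emptyset$. The words
\textbf{increasing} and \textbf{decreasing} are meant in the weak sense. They refer
to inclusion for functions of sets, and to the coordinatewise order for functions
of configurations.

The purpose of this note is to give a short proof of the following theorem of
Jiang, Lang and Sun~\cite[Theorem~1]{JLS26}.

\begin{theorem}\label{thm:main}
Suppose that $x\in V$, that $\emptyset\neq A\subseteq V$, and that $F:2^V\to\R$ is
increasing. If $a^*$ is any minimizer of $a\mapsto\E[F(C_a)]$ on $A$, then
\begin{equation}\label{eq:main}
 \E\bigl[F(C_x)\1_{\{x\ind A\}}\bigr]\geq
 \E\bigl[F(C_{a^*})\1_{\{x\ind A\}}\bigr].
\end{equation}
\end{theorem}

Its best-known consequence concerns connection probabilities.

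\begin{corollary}\label{cor:connection}
If $x\in V$ and $A,B\subseteq V$ with $A\neq\emptyset$, then
\begin{equation}\label{eq:connection}
 \phi(x\ind B)\geq\phi(x\ind A,\ x\ind B)\geq
 \phi(x\ind A)\min_{a\in A}\phi(a\ind B).
\end{equation}
\end{corollary}

Kozma and Nitzan~\cite{KN24} conjectured \eqref{eq:connection} for $q=1$ and
$|B|=1$, and showed that it implies $\theta(p_c)=0$ on $\Z^d$ for all $d\geq2$. The
first proofs were produced by AI systems~\cite{Led26,Bou26,OAI26}, and streamlined
accounts were written by Blanc-Renaudie~\cite{BR26} and Gou\'er\'e~\cite{Gou26}.
The extension to $q>1$ is due to~\cite{JLS26}. More recently,
Jorritsma~\cite{Jor26} recast the argument as an exploration of clusters; for $q>1$
he relies on the deletion lemma of~\cite{JLS26}.

The proofs in~\cite{BR26,Gou26,JLS26,Jor26} share one scheme. The vertices of $A$
are ordered, weights or projections are obtained from a triangular system of
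conditional connection probabilities, and a stronger family of inequalities is
proved by induction along the order. Each inductive step uses the resampling chain
of van den Berg, H\"aggstr\"om and Kahn~\cite{BHK06}, as well as a monotonicity
lemma for two nested deletions. For $q>1$, that lemma is proved by coupling three
configurations. We replace this whole scheme by the iteration of one operator,
which treats the vertices of $A$ symmetrically.

From now on we take $p_e\in(0,1)$ for all $e$, so that every configuration has
positive probability. Nothing is lost. Edges with $p_e=0$ can be deleted and edges
with $p_e=1$ can be contracted, which preserves the number of clusters. One then
replaces $x$, $a^*$, $A$ and $B$ by their images, and evaluates $F$ on preimages.

The proof is organized around the following representation. Put
\[
 \cA:=\{K\subseteq V:K\cap A\neq\emptyset\},
\]
and call $F:\cA\to\R$ \textbf{balanced} if $\E[F(C_a)]$ has the same value for all
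$a\in A$. Let $\cF_a$ be the sigma-algebra generated by $C_a$ and the states of the
edges that meet $C_a$.

\begin{proposition}\label{prop:representation}
If $F:\cA\to\R$ is increasing and balanced, then there is an increasing function
$\Phi:\{0,1\}^E\to\R$ such that
\begin{equation}\label{eq:representation}
 \E[\Phi\mid\cF_a]=F(C_a)\qquad\text{for all }a\in A.
\end{equation}
\end{proposition}

As a first guess for $\Phi$ we take $\max_{a\in A}F(C_a)$.
Section~\ref{sec:remainder} shows that the error of this guess is again an
increasing function of the cluster. Section~\ref{sec:representation} repeats the
guess on the error and sums the resulting series. In Section~\ref{sec:main} we
balance $F$ by lowering its values on singletons, after which \eqref{eq:main} is
the FKG inequality for $\Phi$ and $\1_{\{x\ind A\}}$, conditionally on $\cF_{a^*}$.

Several ingredients have precedents. The monotonicity of $F(K)-\E^K[F(C_{a^*})]$,
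where $\E^K$ is defined below, is used in~\cite{BR26,JLS26,Jor26}, and
Lemma~\ref{lem:remainder} is a variant in which a maximum replaces the fixed vertex
$a^*$. The idea of iterating an operator that preserves monotonicity comes
from~\cite{BHK06}, although the operator there is a different one. Singleton
clusters serve in~\cite{BR26,JLS26} to determine the signs of the weights. To our
knowledge, the use of the maximum and Proposition~\ref{prop:representation} are
new.

\section{Monotonicity of the remainder}\label{sec:remainder}

The one result we quote is the FKG inequality: for a random-cluster measure with
$q\geq1$ on any finite graph,
\begin{equation}\label{eq:FKG}
 \E[XY]\geq\E[X]\,\E[Y]\qquad\text{for all increasing }X,Y:\{0,1\}^E\to\R.
\end{equation}
See~\cite{FKG71} and~\cite[Theorem~3.8]{Gri06}; the proof does not require the
$p_e$ to be equal.

\medskip\noindent\textbf{Standard consequences.}
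Let $\phi^K$ be $\phi$ conditioned on all edges that meet $K\subseteq V$ being
closed, and let $\E^K$ be its expectation. This is the random-cluster measure of
the graph without those edges, so it satisfies \eqref{eq:FKG}. If $K\subseteq L$,
then $\phi^L$ is $\phi^K$ conditioned on a decreasing event. Hence
\begin{equation}\label{eq:domination}
 \E^K[Y]\leq\E^L[Y]\qquad\text{for }K\subseteq L\text{ and decreasing }Y.
\end{equation}

On $\{C_a=K\}$ no open edge leaves $K$, so the weight of $\omega$ factorizes over
the edges that meet $K$ and those that do not. This gives the \textbf{Markov
property}: given $\cF_a$, on $\{C_a=K\}$, the edges that do not meet $K$ have the
same law as under $\phi^K$. Applying \eqref{eq:FKG} to these edges, we get
\begin{equation}\label{eq:condFKG}
 \E[XY\mid\cF_a]\geq\E[X\mid\cF_a]\,\E[Y\mid\cF_a]
 \qquad\text{for increasing }X,Y.
\end{equation}

\begin{lemma}[Monotonicity of the remainder]\label{lem:remainder}
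Let $F:\cA\to\R$ be increasing, and put $M_F:=\max_{b\in A}F(C_b)$. There is an
increasing function $TF:\cA\to(-\infty,0]$ such that
\begin{equation}\label{eq:remainder}
 (TF)(C_a)=F(C_a)-\E[M_F\mid\cF_a]\qquad\text{for all }a\in A.
\end{equation}
\end{lemma}

\begin{proof}
For $K\in\cA$, define
\[
 Y_K(\omega):=\min\Bigl(\{0\}\cup
   \bigl\{F(K)-F(C_b(\omega)):b\in A\setminus K\bigr\}\Bigr),
 \qquad (TF)(K):=\E^K[Y_K]\leq0.
\]
On $\{C_a=K\}$ we have $C_b=K$ for all $b\in A\cap K$, and therefore
$F(C_a)-M_F=Y_K$. On this event the clusters $C_b$ with $b\notin K$ use only edges
that do not meet $K$, so the Markov property gives \eqref{eq:remainder}.

Now let $K\subseteq L$. Since $F(K)\leq F(L)$ and
$A\setminus L\subseteq A\setminus K$, we have $Y_K\leq Y_L$ pointwise. Moreover
$Y_L$ is decreasing in $\omega$. By \eqref{eq:domination},
\[
 (TF)(K)=\E^K[Y_K]\leq\E^K[Y_L]\leq\E^L[Y_L]=(TF)(L).\qedhere
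\]
\end{proof}

\section{The increasing representation}\label{sec:representation}

\begin{proof}[Proof of Proposition~\ref{prop:representation}]
Set $F_0:=F$, $F_{n+1}:=TF_n$ and $M_n:=M_{F_n}$. By Lemma~\ref{lem:remainder}
each $F_n$ is increasing, so each $M_n$ is an increasing function of $\omega$.
Summing \eqref{eq:remainder} gives
\begin{equation}\label{eq:telescope}
 \E[M_0+\dots+M_{n-1}\mid\cF_a]=F(C_a)-F_n(C_a),\qquad a\in A.
\end{equation}
Taking expectations shows that $F_n$ is balanced, and that its common mean
$m_n:=\E[F_n(C_a)]$ satisfies $m_{n+1}=m_n-\E[M_n]$.

Let $n\geq1$, so that $F_n(C_a)\leq M_n\leq0$. Let $\varepsilon>0$ be the
probability that all edges are closed. In that configuration
$M_n=\max_{a\in A}F_n(\{a\})$, and this is at most $m_n$ because
$F_n(\{a\})\leq\E[F_n(C_a)]=m_n$ for every $a\in A$. Thus
$\E[M_n]\leq\varepsilon m_n$, which yields
$(1-\varepsilon)m_n\leq m_{n+1}\leq0$. Consequently
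\[
 \E|M_n|\leq\E|F_n(C_a)|=|m_n|\leq(1-\varepsilon)^{n-1}|m_1|.
\]
Every configuration has positive probability, so at each of them
$F_n(C_a)\to0$ and the series $\Phi:=\sum_{n\geq0}M_n$ converges. As a sum of
increasing functions, $\Phi$ is increasing, and letting $n\to\infty$ in
\eqref{eq:telescope} gives \eqref{eq:representation}.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $a\in A$, put
\[
 \tilde F(\{a\}):=F(\{a\})-
 \frac{\E[F(C_a)]-\E[F(C_{a^*})]}{\phi(C_a=\{a\})},
\]
and let $\tilde F:=F$ on the rest of $\cA$. The choice of $a^*$ gives
$\tilde F\leq F$ and $\tilde F(C_{a^*})=F(C_{a^*})$. Only minimal elements of
$\cA$ have had their values lowered, so $\tilde F$ is increasing on $\cA$. The only
singleton that $C_a$ can equal is $\{a\}$, so
$\E[\tilde F(C_a)]=\E[F(C_{a^*})]$ for all $a\in A$. Thus $\tilde F$ is balanced,
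and Proposition~\ref{prop:representation} provides an increasing $\Phi$ with
$\E[\Phi\mid\cF_a]=\tilde F(C_a)$ for all $a\in A$.

If $x\in K$ and $a\in K\cap A$, then $\{C_x=K\}=\{C_a=K\}\in\cF_a$, and hence
$\E[\Phi\1_{\{C_x=K\}}]=\tilde F(K)\,\phi(C_x=K)$. Summing over the sets $K\in\cA$
that contain $x$, we obtain
\[
 \E\bigl[\Phi\1_{\{x\ind A\}}\bigr]
 =\E\bigl[\tilde F(C_x)\1_{\{x\ind A\}}\bigr]
 \leq\E\bigl[F(C_x)\1_{\{x\ind A\}}\bigr].
\]
On the other hand, $\E[\Phi\mid\cF_{a^*}]=F(C_{a^*})$, so \eqref{eq:condFKG} gives
\[
 \E\bigl[\Phi\1_{\{x\ind A\}}\bigr]
 \geq\E\bigl[F(C_{a^*})\,\phi(x\ind A\mid\cF_{a^*})\bigr]
 =\E\bigl[F(C_{a^*})\1_{\{x\ind A\}}\bigr].
\]
The last two displays together prove \eqref{eq:main}.
\end{proof}

\begin{remark}
In~\cite{BR26,Jor26}, where $q=1$ is the main case, $F$ may also depend on the open
edges of the cluster. The proof above covers such $F$ for all $q\geq1$: take $\cA$
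to be the set of connected subgraphs that meet $A$, ordered by inclusion. It does
not produce the explicit comparison weights of~\cite{Gou26,JLS26,Jor26}, which
Theorem~\ref{thm:main} turns out not to require.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:connection}]
The first inequality is trivial. For the second, apply Theorem~\ref{thm:main} to
$F(K):=\1_{\{K\cap B\neq\emptyset\}}$, for which $a^*$ minimizes $\phi(a\ind B)$,
and then use \eqref{eq:FKG}:
\[
 \phi(x\ind A,\ x\ind B)\geq\phi(x\ind A,\ a^*\ind B)
 \geq\phi(x\ind A)\,\phi(a^*\ind B).\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{BHK06}
J.~van den Berg, O.~H\"aggstr\"om and J.~Kahn.
Some conditional correlation inequalities for percolation and related processes.
\emph{Random Structures Algorithms}, 29:417--435, 2006.

\bibitem{BR26}
A.~Blanc-Renaudie.
Notes on Kozma and Nitzan's proof of $\theta(p_c)=0$.
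arXiv:2610.10502, 2026.

\bibitem{Bou26}
ChatGPT 5.6 Sol and Claude Fable 5.1.
Kozma--Nitzan connection inequalities for Bernoulli percolation.
AI-generated manuscript, prompted by A.~Bou-Rabee, 2026.

\bibitem{FKG71}
C.~M. Fortuin, P.~W. Kasteleyn and J.~Ginibre.
Correlation inequalities on some partially ordered sets.
\emph{Comm. Math. Phys.}, 22:89--103, 1971.

\bibitem{Gou26}
J.-B. Gou\'er\'e.
On the proof of the Kozma-Nitzan conjecture.
arXiv:2610.30063, 2026.

\bibitem{Gri06}
G.~Grimmett.
\emph{The Random-Cluster Model}.
Springer, Berlin, 2006.

\bibitem{JLS26}
J.~Jiang, S.~Lang and Y.~Sun.
A connection inequality for the random-cluster model.
arXiv:2610.26419, 2026.

\bibitem{Jor26}
J.~Jorritsma.
Exploration-based proof of the Kozma-Nitzan inequality.
arXiv:2612.12949, 2026.

\bibitem{KN24}
G.~Kozma and S.~Nitzan.
A reduction of the $\theta(p_c)=0$ problem to a conjectured inequality.
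arXiv:2401.12397, 2024.

\bibitem{Led26}
J.~Leder.
$\theta(p_c)=0$ for Bernoulli bond percolation on $\Z^d$ in all dimensions
$d\geq2$, in Lean~4/Mathlib.
Lean formalization, Anthropic, 2026.

\bibitem{OAI26}
OpenAI.
Critical bond and site percolation on the cubic lattice.
Preprint, 2026.

\end{thebibliography}

\end{document}
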